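\documentclass[a4paper,aps,pre,nofootinbib,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tc}{\tau_{\rm cov}}
\newcommand{\btc}{\bar\tau_{\rm cov}}

\begin{document}

\title{Speed limits for random walks on temporal networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations on empirical contact sequences indicate that a random walker
explores a temporal network more slowly than its static projection. Other
studies have found that the order of the contacts can accelerate diffusion.
Here, we determine how large the acceleration can be. We allow any stationary
contact sequence, with arbitrary correlations, and any symmetric hopping rule
under which the walker moves with probability at most $q<1$ per step. We prove
that the mean first-passage time to every node is at least $1-q$ times its value
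on the projected network, and that this constant is optimal. A corresponding
bound holds for the coverage. The time needed to visit all $N$ nodes behaves
differently. At fixed $q$, temporal order can shorten it by a factor of at most
order $\ln\ln N$, and we construct periodic sequences of pairwise contacts that
achieve this factor at $q=1/2$. Finally, we show that neither assumption on the
walker can be dropped in general, and we extend the analysis to reversible
contact dynamics and to sequences of finite duration.
\end{abstract}

\maketitle

\section{Introduction}

The links of social and technological networks are typically active only
intermittently \cite{Holme}. Their activity is often summarized by a weighted
static network, which records how often each contact occurs and discards when it
occurs. Random walks offer the simplest way to measure what this projection does
to a dynamical process \cite{MPL}. Starnini, Baronchelli, Barrat and
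Pastor-Satorras \cite{Starnini} simulated them on four sequences of face-to-face
contacts. They found a smaller coverage and longer first-passage times than the
projected network predicts, even after correcting for the time spent on isolated
nodes, and they traced the effect to correlations between successive contacts.

Since then, analytical results have been obtained for activity-driven and
renewal models \cite{Perra,Hoffmann,Speidel}, and several mechanisms that delay
relaxation have been identified \cite{MKE,Delvenne}. It has also become clear
that temporal order can speed diffusion up \cite{Scholtes,Masuda}. Rigorous work
has mainly asked how \emph{slow} the exploration can be. It can take
exponentially long if the stationary distribution changes in time \cite{Avin},
and otherwise it obeys upper bounds resembling the static ones \cite{SZ,SS,HS}.
Lower bounds on hitting and cover times are known for particular models, notably
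subcritical dynamical percolation on tori \cite{PSS,Markering}. Comparisons with
the time-averaged dynamics exist for other quantities, such as the principal
eigenvalue of time-periodic diffusion operators \cite{LLPZ,Liu} and the
asymptotic variance of two alternating Markov kernels \cite{Andrieu}. To our
knowledge, no previous result limits how \emph{fast} a general temporal network
can be searched or covered, relative to its projection.

Here, we answer this question for walkers that hop symmetrically and move with
probability at most $q$ per step. Let $\tau_i$ be the mean first-passage time
(MFPT) to node $i$, let $\tc$ be the mean time to visit all $N$ nodes, and let
bars denote the same quantities on the projected network. We prove that every
stationary contact sequence satisfies
\begin{align}
 \tau_i&\ge(1-q)\,\bar\tau_i\quad\text{for every node } i, \label{eq:A}\\
 \tc&\ge \frac{c\,(1-q)}{\ln\ln N}\,\btc . \label{eq:B}
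\end{align}
Throughout, $N\ge16$, and $c,c'$ are positive universal constants that may
change from line to line. The factor $1-q$ in Eq.~\eqref{eq:A} is optimal. The
factor $\ln\ln N$ is also necessary: for $q=1/2$ and infinitely many $N$, there
are periodic sequences of pairwise contacts with
\begin{equation}
 \tc\le \frac{c'}{\ln\ln N}\,\btc . \label{eq:C}
\end{equation}

Section~\ref{sec:static} collects the static results that we need, and
Sec.~\ref{sec:model} defines the walks. We derive Eq.~\eqref{eq:A}, together
with a bound on the coverage, in Sec.~\ref{sec:mfpt}, and Eqs.~\eqref{eq:B} and
\eqref{eq:C} in Sec.~\ref{sec:cover}. Section~\ref{sec:other} examines the
assumptions on the walker, Sec.~\ref{sec:finite} deals with finite sequences,
and Sec.~\ref{sec:concl} discusses the results.

\section{A short review of static networks}
\label{sec:static}

Consider a walker on a set $V$ of $N$ nodes, started at a uniformly random node.
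Let $\mathcal T_i\ge0$ be the time of its first visit to $i$. The \emph{MFPT} is
$\tau_i=\E\mathcal T_i$, the \emph{cover time} is $\tc=\E\max_i\mathcal T_i$,
and the \emph{coverage} is $C(t)=\sum_i\Pr(\mathcal T_i\le t)$. We also use the
coverage of a walker with a random lifetime,
\begin{equation}
 C[u]=\E\,C(\zeta_u),\qquad \Pr(\zeta_u=t)=(1-z)z^t,\qquad z=\frac{u}{1+u},
\end{equation}
where $\zeta_u\in\{0,1,\dots\}$ is independent of the walk and has mean $u$.

Let the transition matrix $\bar P$ be static, symmetric and irreducible. Fix a
target $i$, and let $\bar L$ be $I-\bar P$ with row and column $i$ deleted. Then
\begin{equation}
 N\Pr(\mathcal T_i>\zeta_u)=\one\cdot(I+u\bar L)^{-1}\one,\qquad
 N\bar\tau_i=\one\cdot\bar L^{-1}\one . \label{eq:res}
\end{equation}
Such expressions can be estimated through the identity, valid for symmetric
positive definite $M$,
\begin{equation}
 \one\cdot M^{-1}\one=\max_{\psi\ne0}\frac{(\one\cdot\psi)^2}{\psi\cdot M\psi}.
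 \label{eq:var}
\end{equation}

The \emph{energy} of a function and the \emph{effective resistance} between two
nodes are
\begin{equation}
 \En(f)=\sum_{i<j}\bar P(i,j)[f(i)-f(j)]^2,\qquad
 R_{ij}=\max_f\frac{[f(i)-f(j)]^2}{\En(f)} . \label{eq:R}
\end{equation}
The mean commute time between $i$ and $j$ is $NR_{ij}$ \cite{LP}. Distances will
always be measured in the metric $\sqrt R$, whose diameter we call $\Delta$.
Take the voltage $\psi$ equal to $0$ and $1$ at two nodes at distance $\Delta$.
It has energy $\Delta^{-2}$, and either $\psi$ or $1-\psi$ sums to at least
$N/2$. Equations~\eqref{eq:res} and \eqref{eq:var} therefore give
\begin{equation}
 \max_i\bar\tau_i\ge N\Delta^2/4 . \label{eq:diam}
\end{equation}

We rely on three known results. Two involve Talagrand's functional
$\gamma_2=\inf\max_i\sum_{n\ge0}2^{n/2}\,{\rm diam}\,\mathcal A_n(i)$. The
infimum runs over nested partitions $\mathcal A_n$ of $V$ with
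$|\mathcal A_0|=1$ and $|\mathcal A_n|\le2^{2^n}$, and $\mathcal A_n(i)$ is the
part containing $i$.
\begin{itemize}
\item \textbf{Ding--Lee--Peres theorem} \cite{DLP}. One has
\begin{equation}
 cN\gamma_2^2\le\btc\le c'N\gamma_2^2 . \label{eq:DLP}
\end{equation}
The theorem is stated for the worst starting node. That cover time lies between
$\btc$ and $\btc+N\Delta^2\le5\btc$, by Eq.~\eqref{eq:diam}.

\item \textbf{Talagrand's partitioning theorem} (Ref.~\cite{Tal}, Sec.~2.3).
Call $2^{2^{n+1}}$ nonempty sets $S_\ell$ an $(n,\delta)$-\emph{family} if each
$S_\ell$ lies within distance $\delta/8$ of a center $x_\ell\in V$, and the
centers are at mutual distances at least $\delta>0$. Let
$F_0\ge F_1\ge\dots\ge0$ be increasing set functions such that
\begin{equation}
 F_n\Big(\bigcup_\ell S_\ell\Big)\ge2^{n/2}\delta+\min_\ell F_{n+1}(S_\ell)
 \label{eq:growth}
\end{equation}
for every such family. Then $\gamma_2\le c'[F_0(V)+\Delta]$.

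\item \textbf{Foster's theorem} \cite{LP}. In a connected network of $m$ nodes,
the sum over edges of conductance times effective resistance is $m-1$.
\end{itemize}
We use the last result as follows. Let $x_1,\dots,x_m$ have mutual resistances
at least $\rho$, and let $h_\ell(i)$ be the probability that $x_\ell$ is the
first of them reached from $i$. Eliminating all other nodes preserves their
resistances, and $\En(h_\ell)$ is the total conductance at $x_\ell$ in the
reduced network. Hence $\sum_\ell\En(h_\ell)\le2m/\rho$, so that
\begin{equation}
 \En(h_\ell)\le4/\rho\quad\text{for at least half of the indices }\ell .
 \label{eq:foster}
\end{equation}

\section{Temporal networks and their projection}
\label{sec:model}

A contact sequence is specified by $\chi(i,j,t)$, equal to $1$ if $i$ and $j$
are in contact at step $t$ and to $0$ otherwise. We take it to be a stationary
random process that is not influenced by the walker. No independence, Markov
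property or symmetry under time reversal is assumed. The three extensions of
empirical data in Ref.~\cite{Starnini} are included: periodic replication (SRep)
with a uniformly random starting phase, independent resampling of snapshots
(SRan), and resampling of conversations (SStat) in its steady state.

At step $t$ the walker moves from $X_{t-1}$ to $X_t$ according to a stochastic
matrix $P_t$, determined by the current snapshot. We require
\begin{equation}
 P_t(i,j)=P_t(j,i),\qquad P_t(i,i)\ge1-q , \label{eq:rule}
\end{equation}
with $q<1$ unless otherwise stated. Writing $k_i(t)$ for the instantaneous
degree, two examples are, for $i\ne j$:
\begin{itemize}
\item \textbf{Link rule}: $P_t(i,j)=\lambda\chi(i,j,t)$, with
$\lambda k_i(t)\le q$. This is diffusion along the active links.
\item \textbf{Metropolis rule}: $P_t(i,j)=q\chi(i,j,t)/\max\{k_i(t),k_j(t)\}$.
If conversations take place in pairs or in fully connected groups, this is the
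walker of Ref.~\cite{Starnini}, with each of its moves accepted with
probability $q$.
\end{itemize}

The \emph{projected walk} has the static matrix $\bar P=\E P_t$, which we assume
irreducible. All energies and resistances below refer to $\bar P$. For the link
rule, and for pairwise contacts under the Metropolis rule, $\bar P(i,j)$ is
proportional to the usual weight $\omega_{ij}=\E\chi(i,j,t)$. Its hops then
follow the weighted walk $\omega_{ij}/s_i$, where $s_i=\sum_j\omega_{ij}$. Both
the temporal and the projected walker remain uniformly distributed, and both
make $\nu=1-N^{-1}{\rm tr}\bar P$ hops per step on average. The rescaling of
time used in Ref.~\cite{Starnini} is thus already built into the comparison.

\section{Coverage and mean first-passage time}
\label{sec:mfpt}

\subsection{A bound for arbitrary sequences}

Fix a target $i$, and let $A_t$ be $P_t$ with row and column $i$ deleted. Given
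the sequence, let $g_t(j)$ be the probability that a walker placed on $j$ just
before step $t$ avoids $i$ for $\zeta_u$ steps. Then
\begin{equation}
 g_t=(1-z)\one+zA_tg_{t+1} . \label{eq:back}
\end{equation}
Write $g=g_2$ and $L=I-A_1$, so that $\E L=\bar L$. By stationarity $g_1$ and
$g$ have the same law, and averaging Eq.~\eqref{eq:back} gives
\begin{equation}
 \E[g+uLg]=\one . \label{eq:first}
\end{equation}
A mean-field treatment would now factorize $\E[Lg]$. We avoid this step by using
a second moment.

By Eq.~\eqref{eq:rule} and Gershgorin's theorem, the eigenvalues of $A_1$ lie in
$[1-2q,1]$. Thus $L$ is positive semidefinite, and
$|A_1g|^2\le|g|^2-2(1-q)\,g\cdot Lg$. The scalar product of Eq.~\eqref{eq:back}
with $g_1$ yields
$|g_1|^2\le(1-z)\one\cdot g_1+\frac z2(|g_1|^2+|A_1g|^2)$. Averaging and
dividing by $1-z$, we find
\begin{equation}
 \E\big[|g|^2+u(1-q)\,g\cdot Lg\big]\le\E[\one\cdot g] . \label{eq:second}
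\end{equation}
Now put $u'=u/(1-q)$ and $\psi=(I+u'\bar L)^{-1}\one$.
Equation~\eqref{eq:first}, the Cauchy--Schwarz inequality and
Eq.~\eqref{eq:second} give
\begin{equation}
 (\one\cdot\psi)^2=\big(\E[\psi\cdot g+u\,\psi\cdot Lg]\big)^2
 \le\big(|\psi|^2+u'\psi\cdot\bar L\psi\big)\,\E[\one\cdot g]
 =(\one\cdot\psi)\,\E[\one\cdot g] .
\end{equation}
Therefore $N\Pr(\mathcal T_i>\zeta_u)=\E[\one\cdot g]\ge\one\cdot\psi$. By
Eq.~\eqref{eq:res}, the right-hand side is the same quantity for the projected
walk with mean lifetime $u'$. Summing over targets, we obtain
\begin{equation}
 C[u]\le\bar C\Big[\frac{u}{1-q}\Big]\qquad\text{for all }u>0 .
 \label{eq:cov}
\end{equation}
Moreover, $u\Pr(\mathcal T_i>\zeta_u)=\sum_tz^{t+1}\Pr(\mathcal T_i>t)$
increases to $\tau_i$ as $u\to\infty$. The inequality for a single target then
becomes Eq.~\eqref{eq:A}.

\subsection{A sequence that attains the bound}
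\label{sec:ring}

Take a ring with $N$ even, and activate its even and odd links alternately, with
hopping probability $q$. This produces a persistent walk, as in lifted Markov
chains \cite{DHN}. Let $a_x$ and $b_x$ be the mean times to reach node
$0\equiv N$ from $x$, when the next contact is with $x+1$ and with $x-1$,
respectively. They obey
\begin{equation}
 a_x=1+qa_{x+1}+(1-q)b_x,\qquad b_x=1+qb_{x-1}+(1-q)a_x,
\end{equation}
with $a_N=b_0=0$. The solution is $a_x=b_{N-x}=\frac{1-q}{q}x(N-x)+N-x$. On the
projected ring the mean time is $x(N-x)/q$. Averaging over the starting node and
the phase gives
\begin{equation}
 \tau_i=(1-q)\bar\tau_i+\frac{N-1}{2},\qquad \bar\tau_i=\frac{N^2-1}{6q} .
 \label{eq:ring}
\end{equation}
The ratio $\tau_i/\bar\tau_i$ tends to $1-q$, so the constant in
Eq.~\eqref{eq:A} cannot be improved for any $q$.

\section{Complete network exploration}
\label{sec:cover}

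The standard lower bounds on cover times do not carry over directly to general
contact sequences. Matthews' method \cite{Matthews} needs hitting times from the
most favorable node and instant, which the projection does not control. The
proof of Eq.~\eqref{eq:DLP} uses an isomorphism theorem for static reversible
chains. From Ref.~\cite{DLP} we borrow the idea of combining a tree of well
separated sets with Foster's theorem. We replace the isomorphism by martingales
that make sense for any order of the contacts.

\subsection{Nested regions of the projected network}
\label{sec:tree}

A \emph{hierarchy} is a finite rooted tree, whose vertices we call cells. Each
cell $b$ has an integer level $|b|$, equal to $0$ for the root. The children of
a cell share a level $k$, larger than that of their parent, and their number is
$n_k=2^{2^{k+4}-1}$. Each cell other than the root carries a number $\rho_b>0$
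and a function $f_b:V\to[0,1]$, such that:
\begin{itemize}
\item $\max f_b=1$ and $\En(f_b)\le512/\rho_b$;
\item the functions of siblings have disjoint supports;
\item $f_b=1$ on the support of the function of each child of $b$.
\end{itemize}
In particular, cells of equal level have disjoint supports. We write
$a\preceq b$ if $a$ is $b$ or an ancestor of $b$, and we omit the root from any
sum in which its term is undefined. The \emph{size} of the hierarchy is
\begin{equation}
 \Gamma=\min_{\text{leaves }v}\ \sum_{b\preceq v}2^{|b|}\rho_b .
\end{equation}
We now show that there is a hierarchy, possibly the root alone with $\Gamma=0$,
for which
\begin{equation}
 \gamma_2^2\le c'\big(\Delta^2+\Gamma\ln\ln N\big) . \label{eq:geom}
\end{equation}

Set $F_n=0$ if $2^{2^{n+1}}>N$. For smaller $n$, let $F_n(S)$ be the larger of
$F_{n+1}(S)$ and the maximum of the right-hand side of Eq.~\eqref{eq:growth}
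over all $(n,\delta)$-families of subsets of $S$. These functions satisfy the
hypotheses of the partitioning theorem by construction. Since
$F_n\le F_{n+1}+2^{n/2}\Delta$, we have $\gamma_2\le c'[F_4(V)+\Delta]$.

Unfolding the recursion for $F_4(V)$ produces a tree of nested sets $S_b$ with
centers $x_b$. Whenever an $(n,\delta)$-family is used, we give its members the
level $n-3$ and $\rho_b=\delta^2$. Along every branch,
$\sum_b(2^{|b|+3}\rho_b)^{1/2}\ge F_4(V)$. A branch has at most
$\log_2\log_2N$ cells, so the Cauchy--Schwarz inequality gives
$F_4(V)^2\le8\Gamma\log_2\log_2N$, and hence Eq.~\eqref{eq:geom}. In each family
we keep exactly half of the members, chosen so that their functions $h_b$
satisfy Eq.~\eqref{eq:foster}. This does not decrease $\Gamma$.

It remains to construct the $f_b$. By Eq.~\eqref{eq:R}, on $S_b$ we have
$(1-h_b)^2\le(\rho_b/64)(4/\rho_b)$, that is, $h_b\ge3/4$. Let $y=1$ at the
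root, and for a cell $b$ with parent $a$ define
\begin{equation}
 y_b=\min\{(4h_b-2)_+,\,(2y_a-1)_+\},\qquad f_b=\min\{1,2y_b\} .
\end{equation}
By induction, $0\le y_b\le1$ and $y_b=1$ on $S_b$. On the support of $f_b$ we
have $h_b>1/2$, which can hold for only one sibling, and $y_a>1/2$, which
implies $f_a=1$.

If $a$ is not the root, the sets of its children lie in $S_a$. The triangle
inequality then gives $\sqrt{\rho_b}\le(\sqrt{\rho_b}+\sqrt{\rho_a})/4$, so
$\rho_b\le\rho_a/9$. The energy of a minimum is at most the sum of the energies,
and therefore $\En(y_b)\le64/\rho_b+4\En(y_a)$. By induction
$\En(y_b)\le128/\rho_b$, and $\En(f_b)\le512/\rho_b$ as required.

\subsection{Survival of an unvisited node}
\label{sec:mart}

We next prove that, for any hierarchy,
\begin{equation}
 \Pr\big(\max_i\mathcal T_i>t\big)\ge\tfrac12e^{-5}
 \qquad\text{for all integers }0\le t\le2^{-18}(1-q)N\Gamma .
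 \label{eq:surv}
\end{equation}
We may assume $\Gamma>0$. The plan is to give each leaf a weight that vanishes
once a certain node is visited. We discard groups of leaves whose weight grows
too large, and show that a fixed fraction of the mean weight remains.

\emph{Weights.} Going down from the root, define
\begin{equation}
 \theta_b=\min\Big\{\frac{2^{|b|}\rho_b}{\Gamma},\,1-\sum_{a\prec b}\theta_a\Big\},
 \qquad \phi_b=1-\sum_{a\preceq b}\theta_af_a .
\end{equation}
The $\theta_b$ sum to $1$ along each branch. For a leaf $v$, the function
$\phi_v$ thus lies in $[0,1]$ and vanishes wherever $f_v=1$. Furthermore,
\begin{equation}
 \sum_{a\preceq v}2^{-|a|}\theta_a^2\,\En(f_a)
 \le\frac{512}{\Gamma}\sum_{a\preceq v}\theta_a=\frac{512}{\Gamma} .
 \label{eq:budget}
\end{equation}
Let $d_v(i,j)=[1-\phi_v(j)^2/\phi_v(i)^2]_+$, with $d_v=0$ if $\phi_v(i)=0$.
Define a stochastic matrix by $Q^v_s(i,j)=P_s(i,j)[1-d_v(i,j)]$ for $j\ne i$,
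the remaining probability being placed on the diagonal. Since $P_s$ is
symmetric, $Q_s^v$ satisfies detailed balance with respect to $\phi_v^2$
\emph{at every step}. This is why the order of the contacts drops out of the
estimate.

Let $\mu_b$ be the probability that a descent from the root, choosing children
uniformly, passes through $b$. The weight of the leaf $v$ is
\begin{equation}
 W_v(s)=\mu_v\,\phi_v(X_0)^2\prod_{r=1}^s
 \frac{Q^v_r(X_{r-1},X_r)}{P_r(X_{r-1},X_r)} .
\end{equation}
Conditionally on the contact sequence, $W_v$ is a nonnegative martingale, and
\begin{equation}
 \E[W_v(s);\,X_s=i]=\mu_v\,\phi_v(i)^2/N . \label{eq:marg}
\end{equation}
It is zero from the moment the walker visits a zero of $\phi_v$. Each node lies
in the support of at most one child of the root, so
$\E\sum_vW_v(0)\ge1-1/n_1>0.99$.

\emph{Pruning.} For $k\ge0$ let $\epsilon_k=\exp(9-4\cdot2^k)$ and
$\eta_k=\exp(9-6\cdot2^k)$. Let $Z_b(s)$ be the total weight of the leaves
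$v\succeq b$ that were not removed before time $s$. If $Z_b(s)>\epsilon_{|b|}$,
we say that $b$ overflows, and we remove all these leaves for good. Let
$Z_b^+(s)\le\epsilon_{|b|}$ be the weight left after the removals at time $s$.
The final weight $Z^+_{\rm root}(t)$ is at most $e^5$, and it vanishes if all
nodes have been visited. Its mean is the mean initial weight minus the mean
removed weight. Equation~\eqref{eq:surv} will therefore follow if the mean
removed weight is below $0.49$.

To bound it, consider the increasing functions
$G_k(x)=(x+\eta_k)\ln(1+x/\eta_k)-x$. They satisfy $G_k(x)\le x^2/(2\eta_k)$ for
all $x\ge0$, and $G_k(x)\ge2^kx$ for $x\ge\epsilon_k$. From $\ln w\le w-1$ we
also have
\begin{equation}
 G_k(x')\le G_k(x)+G_k'(x)(x'-x)+\frac{(x'-x)^2}{x+\eta_k} . \label{eq:breg}
\end{equation}
An overflow of a cell $b$ of level $k$ resets $G_k(Z_b)$ to zero, and other
removals can only decrease it. The weight removed by this overflow is
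consequently at most
\[
 2^{-k}\Big\{G_k(Z_b(0))+\sum_{s=1}^t\big[G_k(Z_b(s))-G_k(Z^+_b(s-1))\big]\Big\},
\]
an expression that is nonnegative even if $b$ never overflows. We have
$Z_b(0)\le\mu_b$ and $\sum_{|b|=k}\mu_b\le1$. For $k\ge1$, also
$\mu_b\le1/n_k\le\exp(-10\cdot2^k)$. The initial terms thus add up to at most
$1/(2\eta_0)+\sum_{k\ge1}1/(n_k\eta_k)<0.03$.

\emph{One step.} Condition on the sequence and on the walk up to time $s-1$,
with $X_{s-1}=i$, and abbreviate $Z_b^+=Z_b^+(s-1)$. The increment
$Z_b(s)-Z_b^+$ has mean zero. If the walker hops to $j\neq i$, it equals
$-D_b(j)$, where $D_b(j)=\sum_vW_v(s-1)d_v(i,j)$ is summed over the remaining
leaves $v\succeq b$. By the Cauchy--Schwarz inequality and Eq.~\eqref{eq:rule},
its variance is
\begin{equation}
 \sum_{j\ne i}P_s(i,j)D_b(j)^2
 +\frac{\big[\sum_{j\ne i}P_s(i,j)D_b(j)\big]^2}{P_s(i,i)}
 \le\frac1{1-q}\sum_{j\ne i}P_s(i,j)D_b(j)^2 . \label{eq:variance}
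\end{equation}

Define $e_a(i,j)=2\theta_a[f_a(j)-f_a(i)]_+/\phi_a(i)$, with $e_a=0$ when the
numerator vanishes. If the numerator is positive, then $f_a(i)<1$, so the
functions of all descendants of $a$ vanish at $i$. In that case
$\phi_v(i)=\phi_a(i)>0$ for every leaf $v\succeq a$. Using $1-w^2\le2(1-w)$, we
get $d_v\le\sum_{a\preceq v}e_a$, and hence
\begin{equation}
 D_b\le Z_b^+\sum_{a\preceq b}e_a+\sum_{a\succ b}Z_a^+e_a .
\end{equation}
For fixed $i$ and $j$, each level $l$ contributes at most one nonzero term,
because its supports are disjoint. Let $k=|b|$. We apply the Cauchy--Schwarz
inequality with the weights $2^{-|k-l|/2}$, whose sum over $l$ is less than $6$.
For a cell $a$ of level $l>k$ we use
$Z_a^+/\eta_k\le\epsilon_l/\eta_k\le\exp(-2^l)\le4^{k-l}$. The result is
\begin{equation}
 \frac{D_b^2}{Z_b^++\eta_k}\le
 6\sum_{a\preceq b}2^{(k-|a|)/2}Z_b^+e_a^2
 +6\sum_{a\succ b}2^{3(k-|a|)/2}Z_a^+e_a^2 .
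\end{equation}
Multiply by $2^{-k}$ and sum over the cells $b$ of level $k$. The coefficient of
$e_a^2$, for $a$ of level $l$, is then at most
$6\cdot2^{-l}\,2^{-|k-l|/2}Z_a^+$. Summing over $k$, we obtain
\begin{equation}
 \sum_b2^{-|b|}\frac{D_b^2}{Z_b^++\eta_{|b|}}\le36\sum_a2^{-|a|}Z_a^+e_a^2 .
 \label{eq:key}
\end{equation}

\emph{Averaging.} Since $Z_a^+\le\sum_{v\succeq a}W_v(s-1)$,
Eq.~\eqref{eq:marg} gives
\begin{equation}
 \E\Big[Z_a^+\sum_jP_s(X_{s-1},j)\,e_a(X_{s-1},j)^2\Big]
 \le\frac{4\mu_a\theta_a^2}{N}\,\En(f_a) . \label{eq:avg}
\end{equation}
Combining Eqs.~\eqref{eq:breg}, \eqref{eq:variance}, \eqref{eq:key} and
\eqref{eq:avg}, and then using Eq.~\eqref{eq:budget}, the mean removed weight is
at most
\begin{equation}
 0.03+\frac{144\,t}{(1-q)N}\sum_v\mu_v\sum_{a\preceq v}2^{-|a|}\theta_a^2\En(f_a)
 \le0.03+\frac{144\cdot512\;t}{(1-q)N\Gamma}<0.32 .
\end{equation}
This proves Eq.~\eqref{eq:surv}.

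It follows that $\tc\ge c(1-q)N\Gamma$. Equations~\eqref{eq:A} and
\eqref{eq:diam} also give $\tc\ge(1-q)N\Delta^2/4$. These two bounds, together
with Eqs.~\eqref{eq:DLP} and \eqref{eq:geom}, prove Eq.~\eqref{eq:B}.

For many networks the factor $\ln\ln N$ is absent. Suppose that $n\ge2$ nodes
have mutual resistances at least $\rho$. A hierarchy with a single generation,
or the bound in terms of $\Delta$ if $n<2^{32}$, gives
$\tc\ge c(1-q)N\rho\ln n$. In particular, at least half of the nodes have
$1-\bar P(i,i)\le2\nu$, and by Eq.~\eqref{eq:R} their mutual resistances are at
least $1/(2\nu)$. Thus
\begin{equation}
 \nu\,\tc\ge c(1-q)\,N\ln N . \label{eq:coupon}
\end{equation}
Up to its constant, the coupon-collector bound for static networks
\cite{Aldous,Feige} holds for every stationary contact sequence.

\subsection{Contact sequences with the largest speed-up}
\label{sec:fast}

To prove Eq.~\eqref{eq:C} we take $q=1/2$ and pairwise contacts, so that each
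contact leaves the walker on either endpoint with equal probability. The
skeleton is a tree of depth $K$, in which each vertex at depth $k-1$ has
$2^{2^k}$ children. Trees of this type appear in Ref.~\cite{KKLV}. Each vertex
will be a cluster of nodes. The position of the walker inside a cluster encodes
counters that make the exploration nearly systematic, in the spirit of rotor
walks \cite{Priezzhev}. We first describe an ideal chain, and then realize it by
contacts.

\emph{The ideal chain.} For $1\le k\le K$ let $M_k=(4K+2)2^{k+2}$. We use cyclic
indices $j_k\in\{1,\dots,M_k\}$, and counters $r_k$ taken modulo $KM_k$. The
vector $\mathbf r=(r_1,\dots,r_K)$ has $\Omega=\prod_k(KM_k)$ possible values. A
pair $(j_k,r_k)$ is a \emph{trigger} if $j_k=M_k$ or $r_k=0$.
\begin{itemize}
\item A \emph{port} of a vertex $b$ at depth $k\ge1$ is a label
$(b;j_1,\dots,j_k;\mathbf r)$ in which $(j_l,r_l)$ is a trigger for all $l<k$.
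There are fewer than $(K+1)M_l$ triggers at depth $l$, so $b$ has at most
$(1+1/K)^KM_k\Omega\le eM_k\Omega$ ports.
\item Each port consists of two \emph{sites}: an inner site in the cluster of
$b$, and an outer site in the cluster of its parent. The root cluster also
contains delay sites $(w;\mathbf r)$, with $w=1,\dots,B$.
\item If $k<K$ and $(j_k,r_k)$ is also a trigger, the inner site has a
\emph{string}. This is the list of the outer sites of the ports
$(b';j_1,\dots,j_k,j;\mathbf r)$, where $b'$ runs through the children of $b$
and, for each child, $j$ runs down from $M_{k+1}$ to $1$. The delay site
$(B;\mathbf r)$ has a string defined in the same way, with $k=0$.
\end{itemize}
Every outer site belongs to exactly one string. Start from the permutation that
acts as $(j_k,r_k)\to(j_k+1,r_k+1)$ on the inner sites of depth $k$, and as
$w\to w+1$ modulo $B$ on the delay sites. Insert each string into its cycles,
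immediately after the site that owns it. This defines a permutation $\sigma$ of
all sites that preserves every cluster. In one \emph{round} the walker is moved
by $\sigma$. If it lands in a port, a fair coin then places it on the inner or
the outer site of that port.

A walker that advances along a string and reaches the outer site $j_k=M_k$ of a
vertex $b$ begins a \emph{call} of $b$. During the call, $j_k$ performs a simple
random walk. The outcome ``outer'' lowers $j_k$ by one, or ends the call if
$j_k=1$. The outcome ``inner'' raises both $j_k$ and $r_k$ by one. If this
outcome occurs at a trigger, all children of $b$ are called first, and we say
that the call succeeds.

A call that fails never steps up from $j_k=M_k$. It also makes fewer than $KM_k$
upward steps, since otherwise one of them would start from $r_k=0$. Its random
walk must therefore reach the displacement $-M_k$ within $(2K+1)M_k$ steps. By
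the maximal form of Hoeffding's inequality, whatever the past, this has
probability at most
\begin{equation}
 \exp\Big(-\frac{M_k}{4K+2}\Big)=\exp(-2^{k+2}) .
\end{equation}
A \emph{tour} is an excursion from the delay sites. It visits every cluster if
the first call of every vertex succeeds. There are fewer than $2^{2^{k+1}}$
vertices at depth $k$, so a tour misses some cluster with probability at most
$\sum_{k\ge1}(2/e^2)^{2^{k+1}}<0.01$.

Let $J$ be the number of sites when $B=1$. That chain is doubly stochastic, so
its mean return times are at most $J$. Its nonzero transition probabilities are
at least $1/2$, so any possible successor of a site is reached in mean time at
most $2J$. A delay site can be reached from every site, by a run of outcomes
``outer''. Hence the mean time to reach a delay site, and the mean duration of a
tour, are at most $2J^2$. Neither depends on $B$, and we now choose $B=2J^2$.
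From any site, a full tour is then completed in mean time at most $3B$. By
Markov's inequality, all clusters are visited within $12B$ rounds with
probability at least $0.74$.

\emph{Realization by contacts.} Let $J'\le J+B\Omega$ be the total number of
sites. Replace each site by a block of $m$ nodes, where $m$ is the smallest
power of $2$ exceeding $(520BJ'^2)^2$. We use two operations.
\begin{itemize}
\item \textbf{Shuffle}. View a block as a hypercube, and activate its $\log_2m$
coordinate matchings in turn. A walker in the block ends at an exactly uniform
position.
\item \textbf{Exchange}. Shuffle each of two blocks $m^2$ times. Then activate,
in lexicographic order of $(\alpha,\beta)$, the contact between node $\alpha$ of
the first block and node $\beta$ of the second.
\end{itemize}
The second part of an exchange is a countercurrent heat exchanger. Its use to
approximate permutations is known in thermodynamics \cite{Czartowski}, and the
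estimate that we need is short. The successive contacts of the walker form a
path in which $\alpha$ or $\beta$ increases by one, with equal probabilities. A
walker starting from node $\alpha$ ends in its original block only if $\beta$
increases in at least $m$ of the first $2m-\alpha$ tosses. This has probability
at most $\exp(-\alpha^2/4m)$, whose average over $\alpha$ is at most
$\sqrt{\pi/m}$. The same holds for the second block. The shuffles miss a node of
the walker's block with probability at most $me^{-m}$. Thus, except with
probability at most $2/\sqrt m$, the walker visits its entire block and is then
transferred to the other one.

Any permutation of $n$ blocks is a product of fewer than $n$ exchanges. One
period of the contact sequence, of duration $T$, has three stages:
\begin{enumerate}
\item In each cluster, with $n$ blocks say, a cyclic shift of all the blocks is
performed $n$ times. In the absence of errors, the walker visits every node of
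its cluster and returns to its block.
\item The permutation $\sigma$ is performed by exchanges within clusters.
\item A perfect matching between the two blocks of each port is activated once.
\end{enumerate}
Until an error occurs, each period reproduces one round of the ideal chain. A
period contains at most $2J'^2$ exchanges, so an error occurs within $13B$
periods with probability at most $52BJ'^2/\sqrt m\le0.1$. From any node, the
network is therefore covered within $13B$ full periods with probability at least
$0.64$. Repeating the attempt, and allowing one period for the initial phase, we
find
\begin{equation}
 \tc\le22BT . \label{eq:fast}
\end{equation}

\emph{The projected network.} Only the third stage connects different clusters.
The total conductance between a cluster at depth $k$ and its parent is thus at
most $1/R_k=eM_k\Omega m/(2T)$, so that $2^kR_k\ge T/(33K\Omega m)$. Shorting
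each cluster can only lower resistances. Hence $\gamma_2$ is at least its value
for the tree with edge resistances $R_k$.

That tree metric is the canonical metric of the Gaussian field obtained by
adding independent increments of variance $R_k$ along the edges. The mean
maximum of this field is at most $c'\gamma_2$, by the generic chaining bound
\cite{Tal}. Always descending to the child with the largest increment shows that
the mean maximum is at least $c\sum_k(2^kR_k)^{1/2}$. Since $N\ge B\Omega m$,
Eq.~\eqref{eq:DLP} gives
\begin{equation}
 \btc\ge cN\Big(\sum_{k=1}^K\sqrt{2^kR_k}\Big)^2\ge cKBT . \label{eq:slow}
\end{equation}
Finally, $\ln\Omega=O(K^2)$ and $\ln J=O(2^K)$, while $N=mJ'$ is bounded by a
polynomial in $J$. Therefore $K\ge c\ln\ln N$, and Eqs.~\eqref{eq:fast} and
\eqref{eq:slow} prove Eq.~\eqref{eq:C}.

\section{The role of the hopping rule}
\label{sec:other}

The walker of Ref.~\cite{Starnini} always moves when it can, and it chooses
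uniformly among its current neighbors. It has $q=1$, and its rule is not
symmetric when neighbors have different degrees. Each of these features rules
out a general bound of the above kind. For the first, Eq.~\eqref{eq:ring} with
$q=1$ gives $\bar\tau_i/\tau_i=(N+1)/3$.

For the second, we use the fact that varying degrees can imitate directed links
\cite{Avin,SZ}. Attach a pendant node $x'$ to each node $x$ of an even ring. At
each step choose a parity at random, and activate the paths $x$--$(x+1)$--$(x+1)'$
for all $x$ of that parity. A walker that moves with probability $q$ to a
uniformly chosen neighbor goes from $x$ to $x+1$ with probability $q/2$, and to
$x-1$ with probability $q/4$. Because of this drift, the MFPT to a ring node is
of order $N$ at fixed $q$. The weights $\omega_{ij}$ of all links are equal, so
on the weighted projection it is of order $N^2$.

The condition $q<1$ can, however, be traded for a condition on the contacts.
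Suppose that the symmetric matrix $P_t$ is a function of $\xi(t)$, where $\xi$
is a stationary, reversible, continuous-time Markov chain on a finite set. This
includes links that switch independently, with durations and gaps drawn from
finite mixtures of exponentials, and hence bursty ones. The process
$Y_t=(X_t,\xi(t+\frac12))$ evolves by half a step of $\xi$, a hop, and another
half step. It is therefore a stationary reversible Markov chain. On functions of
the position alone, its Dirichlet form is $\En(f)/N$.

The usual variational argument now applies. Writing Eqs.~\eqref{eq:res} and
\eqref{eq:var} for $Y$, and restricting the maximum to functions of the
position, we obtain
\begin{equation}
 C[u]\le\bar C[u],\qquad \tau_i\ge\bar\tau_i ,
\end{equation}
even for $q=1$. The proof in Sec.~\ref{sec:mart} uses only detailed balance with
respect to a fixed initial law, the probability of staying in place, and the
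Dirichlet forms of the $f_b$. It therefore applies to the version of $Y$ that
rests with probability $1/2$ at each step, with the stationary law of $Y$ in
place of $1/N$. Resting exactly doubles the mean time to visit all nodes. For
these sequences, $\tc\ge c\,\btc/\ln\ln N$ thus holds at $q=1$ as well.

\section{Finite contact sequences}
\label{sec:finite}

An empirical record is a single sequence of finite duration $T$. The argument of
Sec.~\ref{sec:mart} uses stationarity only through
$\sum_{s\le t}\E P_s=t\bar P$. Equation~\eqref{eq:surv} therefore also holds for
such a record, with $t=T$ and with $\bar P$ its time average.

The same change of measure bounds the reachability
$P_r(i)=\Pr(\mathcal T_i\le T)$. Let $Q_s$ be the walk on $V\setminus\{i\}$ in
which hops to $i$ are rejected. It preserves the uniform distribution on that
set. At node $j$, put $x=P_s(j,i)$ and $y=P_s(j,j)$. The relative entropy of one
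step of $Q_s$ with respect to $P_s$ is $(x+y)\ln(1+x/y)$. The function
$(1+w)\ln(1+w)/w$ is increasing and $x/y\le q/(1-q)$, so this entropy is at most
$\kappa x$, with $\kappa=-\ln(1-q)/q$. Jensen's inequality, applied to the
likelihood ratio of the two walks, then gives
\begin{equation}
 P_r(i)\le1-\frac{N-1}{N}
 \exp\Big(-\frac{\kappa}{N-1}\sum_{s=1}^T[1-P_s(i,i)]\Big) .
\end{equation}
For pairwise contacts with hopping probability $q$, the exponent is
$-\kappa qTs_i/(N-1)$. The mean-field formula of Ref.~\cite{Starnini}, written
for this walker, is $P_r(i)=1-\exp(-qTs_i/N)$. Up to the factor $\kappa$, which
tends to $1$ as $q\to0$, and up to finite-size corrections, that formula is thus
an upper bound for every node of every sequence. The deviations reported for the
empirical data have the same sign.

\section{Discussion and conclusions}
\label{sec:concl}

We have determined how far the slowing down observed in Ref.~\cite{Starnini} is
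a general law. For a symmetric walker that moves with probability at most $q$,
no stationary arrangement of the contacts reduces any MFPT by more than the
factor $1/(1-q)$. This factor is attained asymptotically on a ring, and it tends
to $1$ for small hopping probabilities. No bound is possible in the opposite
direction, since holding each snapshot for many steps leaves the projection
unchanged and can isolate a target for arbitrarily long. The projected network
should therefore be read as a speed limit for searching.

Complete exploration follows a different law. The largest possible gain in the
cover time is unbounded, but it grows only as $\ln\ln N$. The derivation shows
where this factor comes from. If $K$ scales of the network each require a time
$t_k$ when taken alone, a static walker needs a time of order
$(\sum_k\sqrt{t_k})^2$. A suitable schedule can reduce this to order
$\sum_kt_k$, as in Sec.~\ref{sec:fast}, and no schedule can do better. At most
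of order $\ln\ln N$ such scales fit into $N$ nodes.

Some limitations should be kept in mind. The constants in Eqs.~\eqref{eq:B},
\eqref{eq:C} and \eqref{eq:coupon} are far from optimal, so these are statements
about scaling, whereas Eqs.~\eqref{eq:A} and \eqref{eq:cov} are usable at any
size. The examples of Sec.~\ref{sec:other} show that the slowing down of the
$q=1$ walker on empirical data must rest on properties of those data, and our
bounds do not explain the MFPT exponent measured in Ref.~\cite{Starnini}. It
also remains open whether the factor $\ln\ln N$ can be removed when the contact
dynamics is reversible.

\end{document}
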